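\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short construction of distorted interval diffeomorphisms in class $C^{1+\alpha}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.8cm}

\noindent{\bf Abstract:} Dinamarca and Escayola proved that a smooth diffeomorphism of the interval can be $C^{1+\alpha}$-distorted for every $\alpha<1$ without being $C^{1+bv}$-distorted. We give a short, self-contained proof based on one commutator identity and one rescaling estimate. The same example is distorted for every concave modulus of continuity of the derivative that is weaker than Lipschitz.

\vspace{0.2cm}

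\noindent{\bf Keywords:} Distorted element, interval diffeomorphism, H\"older derivative, commutator.

\vspace{0.2cm}

\noindent{\bf 2020 Mathematics Subject Classification:} 20F65, 37C05, 37C85, 37E05.

\section*{Introduction}

Let $\|\cdot\|$ be the word-length of a finitely generated group. Following Gromov \cite{Gr}, an element $f$ of this group is called {\em distorted} if
$$\lim_{n\to\infty}\frac{\|f^n\|}{n}=0.$$
The limit exists by subadditivity, so it may be computed along any subsequence. An element of a general group is called distorted if it is distorted in some finitely generated subgroup.

For a diffeomorphism, this property may depend on the regularity required of the generators. Navas \cite{Na} raised this issue and built a smooth diffeomorphism of the interval that is distorted in $\Diff^1_+([0,1])$ but not in $\Diff^{1+bv}_+([0,1])$, the group of $C^1$ diffeomorphisms whose derivative has bounded variation. The purpose of this Note is to give a simple proof of the following stronger result, due to Dinamarca and Escayola \cite{DE}.

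\vspace{0.4cm}

\noindent{\bf Theorem.} {\em There is a $C^\infty$ diffeomorphism of $[0,1]$ that is undistorted in $\Diff^{1+bv}_+([0,1])$ and distorted in $\Diff^{1+\alpha}_+([0,1])$ for every $0<\alpha<1$. A single finitely generated group realizes the distortion for all such $\alpha$.}

\vspace{0.4cm}

The range of $\alpha$ is optimal, because Lipschitz functions have bounded variation. The recent distortion criteria of \cite{EM,EN2} do not cover this situation, as they concern maps for which $\var(\log Df^n)$ grows sublinearly.

In \cite{Na,DE}, the powers of the example are recovered from small roots, which are stored in auxiliary generators along an orbit that tends to a flat fixed point. To prove that these generators are $C^{1+\alpha}$, the authors of \cite{DE} use a doubly exponential coordinate, bounds for the affine and Schwarzian derivatives of long compositions, and a lemma of Pixton and Tsuboi. Their first construction takes commutators of two small maps and reaches only $\alpha<1/2$. A second one, with a seventh generator, reaches all $\alpha<1$.

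We keep Navas' plan: perturb a translation on a fundamental domain, rescale with a homothety, and recover stored roots by commutators. We make two changes. First, the roots are stored near the fixed point of the homothety, so that only {\em linear} conjugacies enter the H\"older estimate. Storing a sequence of maps along the orbit of a contraction is a device of Calegari and Freedman \cite{CF} and Avila \cite{Av}. Second, our perturbation consists of two {\em opposite} bumps. A long row of such bumps is the commutator of its first half with a translation, so only one entry of the commutator has to be stored. This leaves four generators, three of which are smooth, and treats all $\alpha<1$ at once.

All maps below preserve orientation. We write $[u,v]:=uvu^{-1}v^{-1}$, and we say that a map is {\em supported} in a set if it is the identity outside that set.

\section{On a $C^{1+bv}$-undistorted diffeomorphism}

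We work on the real line, which we identify with $(0,1)$ through
$$\varphi(x):=\frac12+\frac{\arctan x}{\pi}.$$
Near each endpoint of $[0,1]$, the function $y=1/x$ is a smooth coordinate, in which $x\mapsto\lambda x+\mu$ reads $y\mapsto y/(\lambda+\mu y)$. Hence, if a $C^\infty$ (resp.\ $C^{1+\alpha}$) diffeomorphism $u$ of $\R$ is affine outside a compact set, then $\varphi u\varphi^{-1}$ extends to a $C^\infty$ (resp.\ $C^{1+\alpha}$) diffeomorphism of $[0,1]$. Our example and our generators will all be of this kind.

Let $f(x):=x+1$. Fix a $C^\infty$ vector field $\mathcal X\not\equiv0$ on $\R$ that vanishes near the integers and satisfies
$$\mathcal X(x+1)=-\mathcal X(x).$$
Its flow $g^t$ is the identity near the integers, and $fg^tf^{-1}=g^{-t}$. For integers $p<q$, let $g^t_{p,q}$ be the smooth flow that equals $g^t$ on $[p,q]$ and the identity elsewhere. We omit $t$ when $t=1$. For integers $p<q<r$ and $k$, we have
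\begin{equation}\label{rules}
g_{p,q}\,g_{q,r}=g_{p,r}
\qquad\mbox{and}\qquad
f^k\,g^t_{p,q}\,f^{-k}=g^{(-1)^kt}_{p+k,\,q+k}.
\end{equation}
The diffeomorphism of the Theorem is $\varphi\bar f\varphi^{-1}$, where
$$\bar f:=g_{0,2}\,f^2.$$
By (\ref{rules}), for all $n\geq1$,
\begin{equation}\label{powers}
\bar f^{\,n}=g_{0,2}\,g_{2,4}\cdots g_{2n-2,2n}\,f^{2n}=g_{0,2n}\,f^{2n}.
\end{equation}

To prove undistortion, we use the obstruction from \cite{Na-or,EN}. The function $u\mapsto\var(\log Du)$ is finite on $\Diff^{1+bv}_+([0,1])$, and it is subadditive by the chain rule. On a finitely generated subgroup, it is therefore at most a constant times the word-length. So it suffices to show that it grows linearly along the powers of $\varphi\bar f\varphi^{-1}$.

The function $\log Dg$ is $2$-periodic. It is not constant, since $g$ is nontrivial and is the identity near $0$. Let $V>0$ be its variation over a period. On $[-2n,0]$, consider the equality
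$$\big(\log D(\varphi\bar f^{\,n}\varphi^{-1})\big)\circ\varphi
=\log D\bar f^{\,n}+(\log D\varphi)\circ\bar f^{\,n}-\log D\varphi .$$
By (\ref{powers}), $\bar f^{\,n}$ maps this interval onto $[0,2n]$ by $x\mapsto g(x+2n)$. Thus the first term on the right has variation $nV$. As $\log D\varphi(x)=-\log\pi-\log(1+x^2)$, each of the other two has variation $\log(1+4n^2)$. Hence
$$\var\big(\log D(\varphi\bar f^{\,n}\varphi^{-1})\big)\geq nV-2\log(1+4n^2),$$
and $\varphi\bar f\varphi^{-1}$ is undistorted in $\Diff^{1+bv}_+([0,1])$.

\section{Distortion in all the classes $C^{1+\alpha}$, $\alpha<1$}

Let $a(x):=5x$, and let $\psi$ be a $C^\infty$ diffeomorphism supported in $[1,5]$ that agrees with $f$ on $[2,3]$. For $j\geq0$, set
$$m_j:=5^{j^2-j},\qquad n_j:=5^{j^2},\qquad N_j:=5^{j^2+j},$$
and define
$$h_j(x):=\frac{1}{N_j}\;g^{1/m_j}_{2n_j,\,3n_j}(N_j\,x).$$
This is a smooth diffeomorphism supported in $I_j:=a^{-j}([2,3])$. These intervals are pairwise disjoint, so we may let $h$ be the map that equals $h_j$ on each $I_j$ and the identity elsewhere. Our group is
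$$\Gamma:=\langle a,f,\psi,h\rangle .$$

\vspace{0.2cm}

\noindent{\bf Regularity of the generators.} Only $h$ needs an argument.

\begin{lem}\label{lem-reg}
{\em The map $h$ is a $C^{1+\alpha}$ diffeomorphism for every $0<\alpha<1$.}
\end{lem}

\noindent{\bf Proof.} The functions $Dg^t(x)-1$ and $D^2g^t(x)$ are smooth in $(t,x)$, periodic in $x$, and zero at $t=0$. So there is a constant $C$ such that both have absolute value at most $Ct$ for $0\leq t\leq1$. Rescaling gives
$$|Dh_j-1|\leq\frac{C}{m_j}\qquad\mbox{and}\qquad|D^2h_j|\leq\frac{C N_j}{m_j}.$$
By the first bound, the series $h=Id+\sum_j(h_j-Id)$ converges in the $C^1$ topology. Its derivative equals $Dh_j$ on $I_j$ and $1$ off these intervals, so $h$ is a $C^1$ diffeomorphism. The two bounds together give, for all $x,y$ in $\R$,
\begin{equation}\label{holder}
|Dh_j(x)-Dh_j(y)|\leq\frac{2C}{m_j}\min\{1,N_j|x-y|\}\leq2C\,\frac{N_j^\alpha}{m_j}\,|x-y|^\alpha .
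\end{equation}
The sequence $N_j^\alpha/m_j=5^{-(1-\alpha)j^2+(1+\alpha)j}$ is summable, so $Dh$ is $\alpha$-H\"older. $\hfill\square$

\vspace{0.4cm}

\noindent{\bf Short words for the powers.} A single commutator now recovers $\bar f^{\,n_j}$.

\begin{lem}\label{lem-word}
{\em For every $j\geq0$,}
\begin{equation}\label{word}
\bar f^{\,n_j}=a^{j^2}\,f^{-2}\,\big[\,a^jh^{m_j}a^{-j},\,\psi\,\big]\,f^4\,a^{-j^2}.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Write $n:=n_j$. The map $a^jh^{m_j}a^{-j}$ is supported in the union of the intervals $a^k([2,3])$, $k\leq j$, and only $[2,3]$ among them meets $[1,5]$. It therefore factors as $uv$, where
$$u:=a^jh_j^{m_j}a^{-j}=a^{-j^2}\,g_{2n,3n}\,a^{j^2}$$
is supported in $[2,3]$ and $v$ is the identity on $[1,5]$. Since $v$ commutes with $\psi$, and $\psi=f$ on $[2,3]$, we get
$$[a^jh^{m_j}a^{-j},\psi]=[u,\psi]=[u,f].$$
As $a^{j^2}fa^{-j^2}=f^n$, the right-hand side of (\ref{word}) equals $f^{-2n}\,[g_{2n,3n},f^n]\,f^{4n}$. Now $n$ is {\em odd}, so (\ref{rules}) yields
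$$[g_{2n,3n},f^n]=g_{2n,3n}\,\big(f^n\,g^{-1}_{2n,3n}\,f^{-n}\big)=g_{2n,3n}\,g_{3n,4n}=g_{2n,4n}.$$
Finally, $f^{-2n}g_{2n,4n}f^{4n}=g_{0,2n}f^{2n}=\bar f^{\,n}$ by (\ref{rules}) and (\ref{powers}). $\hfill\square$

\vspace{0.4cm}

The case $j=0$ of (\ref{word}) shows that $\bar f\in\Gamma$. Counting letters in (\ref{word}), we find
$$\frac{\|\bar f^{\,n_j}\|}{n_j}\leq\frac{2m_j+2j^2+4j+8}{n_j}=\frac{2}{5^j}+\frac{2j^2+4j+8}{5^{j^2}}\longrightarrow0 .$$
Thus $\varphi\bar f\varphi^{-1}$ is distorted in $\varphi\Gamma\varphi^{-1}$. By Lemma \ref{lem-reg}, this group lies in $\Diff^{1+\alpha}_+([0,1])$ for every $0<\alpha<1$. The Theorem is proved.

\section{Appendix: other moduli of continuity}

With a different choice of scales, the argument works in every class short of $C^{1+Lip}$. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, increasing and concave, with $\omega(0)=0$. A $C^1$ diffeomorphism $u$ is of class $C^{1+\omega}$ if $|Du(x)-Du(y)|\leq K\omega(|x-y|)$ for some constant $K$. Since $\omega(Ls)\leq L\,\omega(s)$ for $L\geq1$, such diffeomorphisms of $[0,1]$ form a group, and the class is preserved by smooth changes of coordinates on compact intervals.

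\begin{prop}
{\em If $\omega(s)/s\to\infty$ as $s\to0$, then the same diffeomorphism $\varphi\bar f\varphi^{-1}$ is distorted in $\Diff^{1+\omega}_+([0,1])$.}
\end{prop}

\noindent{\bf Proof.} Throughout Section 2, replace $j^2$ by an integer $k_j\geq j^2$, with $k_0=0$. Lemma \ref{lem-word} holds with the same proof, and gives
$$\|\bar f^{\,n_j}\|\leq2m_j+2k_j+4j+8=o(n_j).$$
As before, $h$ is a $C^1$ diffeomorphism. We have $\min\{1,Ns\}\leq\omega(s)/\omega(1/N)$, by concavity if $s\leq1/N$ and by monotonicity otherwise. Since $N_j=25^jm_j$, the first inequality in (\ref{holder}) gives
$$|Dh_j(x)-Dh_j(y)|\leq2C\,\frac{25^j}{N_j\,\omega(1/N_j)}\;\omega(|x-y|).$$
For each $j\geq1$, the hypothesis on $\omega$ lets us choose $k_j$ so large that this fraction is at most $2^{-j}$. Summing over $j$ shows that $h$ is of class $C^{1+\omega}$. $\hfill\square$

\end{document}
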